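\documentclass[11pt, letterpaper]{article}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{fullpage,paralist,times,amssymb,amsmath,framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}[section]

\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\smallskip}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1. }}{\hfill$\Box$\smallskip}
\newenvironment{reminder}[1]{\smallskip\noindent{\bf Reminder of #1 }\em}{\smallskip}

\def\P{{\sf P}}
\def\NP{{\sf NP}}
\def\MA{{\sf MA}}
\def\EXP{{\sf EXP}}
\def\NEXP{{\sf NEXP}}
\def\AC{{\sf AC}}
\def\ACC{{\sf ACC}^0}
\def\TC{{\sf TC}}
\def\NC{{\sf NC}}
\def\poly{\text{\rm poly}}
\def\cC{{\cal C}}

\title{Useful Properties Versus Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

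\maketitle

\begin{abstract}
Williams showed that circuit lower bounds for $\NEXP$ cannot avoid the constructivity condition of Natural Proofs. For every typical circuit class $\cC$, we have $\NEXP\not\subset\cC$ exactly when some polynomial-time property of Boolean functions, with logarithmic advice, is useful against $\cC$. Earlier proofs rest on the easy witness lemma of Impagliazzo, Kabanets, and Wigderson, and through it on hardness amplification, a pseudorandom generator, and the collapse of $\EXP$ to $\MA$.

We give a short proof of the full equivalence that uses none of these results. It has two steps:

\smallskip
\noindent$\bullet$ \emph{Compress a witness until it can be compressed no further.} Told only the shortest length that can be reached in this way, a nondeterministic machine can guess a string and be certain that it is incompressible.

\smallskip
\noindent$\bullet$ \emph{Use the blocks of that string as the coins of the sum-check protocol.} The machine can then count, and so it can diagonalize against small circuits.

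\smallskip
The argument proves the easy witness lemma from scratch along the way.
\end{abstract}

\section{Introduction}

Razborov and Rudich~\cite{RR97} observed that most circuit lower bound proofs supply a test on truth tables with three features. The test is efficient (\emph{constructivity}), it accepts many functions (\emph{largeness}), and it rejects every function with small circuits (\emph{usefulness}). Under standard cryptographic assumptions, no test has all three features against a strong circuit class. Which feature should a lower bound proof give up? Williams~\cite{Wil16} showed that constructivity can never be the obstacle: even a lower bound for $\NEXP$ is equivalent to the existence of a constructive and useful test. This paper gives an elementary proof of his theorem.

\paragraph{The equivalence} The \emph{typical} classes are the non-uniform classes $\AC^0$, $\ACC$, $\TC^0$, $\NC^1$, $\NC$, and $\P/\poly$. Roughly, a test is useful against $\cC$ if, at infinitely many input lengths, it accepts something but accepts nothing with small $\cC$-circuits. (Section~\ref{prelims} has the definitions.)

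\begin{theorem}[Williams~\cite{Wil16}]\label{equiv}
Let $\cC$ be typical. Then $\NEXP\not\subset\cC$ if and only if some property of Boolean functions, decidable in polynomial time with $O(\log N)$ bits of advice on $N$-bit truth tables, is useful against $\cC$.
\end{theorem}

No advice is needed if the test may read strings of every length.

\begin{theorem}[Williams~\cite{Wil16}]\label{equiv2}
Let $\cC$ be typical. Then $\NEXP\not\subset\cC$ if and only if some polynomial-time algorithm is useful against $\cC$.
\end{theorem}

Getting a test from a lower bound takes only a census argument. The difficulty is in the converse. A useful test lets a nondeterministic machine guess a hard function, but different computation paths may guess different functions, so they need not define a hard \emph{language}. Both Williams's proof and its shorter version in Oliveira's survey~\cite{Oli13} resolve this by citing the easy witness lemma~\cite{IKW02}. The proof of that lemma cites two substantial theorems in turn. One is that $\EXP\subset\P/\poly$ implies $\EXP=\MA$~\cite{BFL91,BFNW93}. The other converts a worst-case hard truth table into a pseudorandom generator, by hardness amplification followed by the Nisan--Wigderson construction~\cite{NW94,BFNW93,KvM02}.

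\paragraph{Compression in place of pseudorandomness} We replace the second theorem by two lemmas with one-paragraph proofs. Of the first theorem we keep only the basic sum-check protocol, which we also prove.

Here is the idea. Assume $\NEXP\subset\P/\poly$, and suppose a test accepts some strings of length $2^n$. Compress an accepted string, compress the result, and continue, always requiring that decompression be fast. Let $\mu$ be the smallest length reachable in this way from any accepted string. Writing down $\mu$ takes $n+1$ bits. A nondeterministic machine that is given $\mu$ can guess a $\mu$-bit string and check that it unpacks to an accepted string. By the minimality of $\mu$, any guess that passes this check is incompressible.

If $\mu$ is large, the blocks of such a guess can serve as the coins of the sum-check protocol. Indeed, the coin sequences on which a cheating prover wins form a small set, and a string made up of such sequences could be compressed. The machine can therefore count exactly, and with exact counts all of its paths construct the \emph{same} hard function. This is impossible, because the machine's language has small circuits. So $\mu\le\poly(n)$, and an accepted string with such a short description has a small circuit. The test is not useful.

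\section{Preliminaries}\label{prelims}

We use two textbook facts~\cite{AB09}. First, a polynomial-time computation can be converted, in polynomial time, into a circuit of polynomial size. Second, there is a universal Turing machine $U$ with quadratic overhead: for every multitape machine $M$ there is a string $\pi_M$ such that, if $M(z)$ prints $w$ in $t$ steps, then $U(\pi_Mz)$ prints $w$ in $O((t+|z|)^2)$ steps.

Unless a class $\cC$ is named, a \emph{circuit} consists of fan-in two NAND gates, and its \emph{size} counts inputs as well as gates. We write $\#E$ for the number of inputs accepted by a circuit $E$. Each occurrence of $\poly(\cdot)$ stands for a fixed polynomial.

\begin{proposition}\label{expckt}
If $\EXP\subset\P/\poly$, then every function that is computable in time $2^{\poly(s)}$ on $s$-bit inputs and has $\poly(s)$ output bits has circuits of size $\poly(s)$.
\end{proposition}

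\begin{proof}
The pairs $(z,i)$ such that the $i$th output bit on input $z$ is $1$ form a language in $\EXP$.
\end{proof}

\subsection{Truth Tables and Useful Properties}

Truth tables are listed in lexicographic order. For a string $y$ of length $N$, let $f_y$ be the function of $\lceil\log_2N\rceil$ variables whose truth table is $y$ padded with zeroes.

As in~\cite{Wil16}, the depth and modulus of a circuit class are quantified together with its size exponent. One parameter can serve for all three. Call a $\cC$-circuit on $n$ inputs \emph{$k$-small} if its size is at most $n^k$ and
\begin{compactitem}
\item for $\AC^0$, $\ACC$, and $\TC^0$, its depth and any moduli are at most $k$;
\item for $\NC^1$ its depth is at most $k\log n$, and for $\NC$ its depth is at most $(\log n)^k$.
\end{compactitem}
A language $L$ is in $\cC$ if and only if, for some $k$ and all large $n$, its restriction $L_n$ to $n$-bit inputs has a $k$-small $\cC$-circuit.

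\begin{definition}
A property of Boolean functions is \emph{useful against $\cC$} if for every $k$ there are infinitely many $n$ such that it holds for some $n$-variable function, but for none that has a $k$-small $\cC$-circuit.

An algorithm is \emph{useful against $\cC$} if for every $k$ there are infinitely many $N$ such that it accepts some $N$-bit string, but no $N$-bit string $y$ for which $f_y$ has a $k$-small $\cC$-circuit.
\end{definition}

About a typical class we need only the inclusion $\cC\subseteq\P/\poly$ and the following closure property, which is immediate from the bounds above.

\begin{proposition}\label{restrict}
For all $k$ and $c$ there is a $k'$ such that the following holds for large $n$. If a function of at most $n^c$ variables has a $k$-small $\cC$-circuit, then every function obtained by fixing all but $n$ of its variables has a $k'$-small $\cC$-circuit.
\end{proposition}

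\subsection{Related Work}

\paragraph{Easy witnesses} Theorem~\ref{easy} below is the easy witness lemma of Impagliazzo, Kabanets, and Wigderson~\cite{IKW02}, in the form for arbitrary verifiers stated by Williams~\cite{Wil10}. We keep their overall plan: a hard witness lets a nondeterministic machine with short advice remove the randomness from a proof system, and then diagonalize. The census argument and the storing of advice in the input length (Section~\ref{final}) come from~\cite{Wil16,Oli13}.

\paragraph{Compressing hard truth tables} The closest precedent for our compression step is the reduction of Je\v{r}\'abek~\cite{Jer04} and Korten~\cite{Kor21}. Given a stretching circuit, it repeatedly replaces the blocks of a hard truth table by their preimages until some block has none. It uses an $\NP$ oracle to recognize that it is stuck. Ren and Williams~\cite{RW26} recently combined this reduction with the PCP theorem to prove lower bounds for exponential time with Merlin--Arthur queries. Our contribution is to minimize over all witnesses and all fast decompressors at once. A single number then certifies that compression is stuck, with no oracle. We have not seen this step used before to prove the easy witness lemma.

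\paragraph{Other ingredients} That a shortest description is incompressible, and that a member of a small set can be described by its rank, are classical ideas in Kolmogorov complexity~\cite{LV08}. For related uses in derandomization, see~\cite{BFKL10} and the ``compress-or-random'' arguments of~\cite{CLMP25}. The sum-check protocol is due to Lund, Fortnow, Karloff, and Nisan~\cite{LFKN92}, and the idea of guessing a circuit for the prover goes back to~\cite{LFKN92,BFL91}. Diagonalizing by minority vote is a standard variant of Kannan's argument~\cite{Kan82}; see, for example,~\cite{Aar06}.

\section{NEXP Lower Bounds From Incompressible Strings}\label{nexp}

This section proves both equivalences.

\begin{reminder}{Theorems~\ref{equiv} and~\ref{equiv2}}
For typical $\cC$, the separation $\NEXP\not\subset\cC$ is equivalent to the existence of a polynomial-time property with logarithmic advice that is useful against $\cC$, and also to the existence of a polynomial-time algorithm that is useful against $\cC$.
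\end{reminder}

We first define repeated compression and establish two facts about it (Lemmas~\ref{short} and~\ref{hit}). Next we count with the help of an incompressible string (Lemma~\ref{count}). These lemmas give small circuits for witnesses (Theorem~\ref{easy}), from which the equivalences follow.

\subsection{Self-Extracting Archives}

\begin{definition}
A string $p$ \emph{unpacks to} $w$ if $|p|<|w|$ and $U(p)$ halts with output $w$ within $|w|^3$ steps. A string is \emph{incompressible} if nothing unpacks to it. We call $p$ an \emph{archive} of $y$ if $y$ is obtained from $p$ by unpacking zero or more times.
\end{definition}

Unpacking is deterministic and increases length. Hence $p$ is an archive of at most one string of any given length $N$. We can find that string, or learn that there is none, in time $\poly(|p|+N)$: at most $N$ runs of $U$ are needed, and each can be cut off after $N^3$ steps.

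\begin{lemma}\label{short}
Assume $\EXP\subset\P/\poly$. If $p$ is an archive of a $2^n$-bit string $y$, then $f_y$ has a circuit of size $\poly(|p|+n)$.
\end{lemma}

\begin{proof}
Given $p$ and $x\in\{0,1\}^n$, we can recover $y$ and output $f_y(x)$ in time $\poly(|p|+2^n)$. Apply Proposition~\ref{expckt} and hard-wire $p$.
\end{proof}

The \emph{$\ell$-bit blocks} of $w$ are the strings $w_1,\ldots,w_B\in\{0,1\}^\ell$ such that $w=w_1\cdots w_Bw'$ with $|w'|<\ell$.

\begin{lemma}\label{hit}
Assume $\EXP\subset\P/\poly$. There is a constant $a$ with the following property. Let $T$ be a circuit of size at most $s$, with $\ell\ge2$ inputs, that accepts at most half of $\{0,1\}^\ell$. If $w$ is incompressible and $|w|\ge s^a$, then $T$ rejects some $\ell$-bit block of $w$.
\end{lemma}

\begin{proof}
Given $T$ and an $(\ell-1)$-bit index, we can compute in exponential time the string with that index among those accepted by $T$ (or $0^\ell$ if there is none). By Proposition~\ref{expckt}, with $T$ hard-wired, there is a circuit $D:\{0,1\}^{\ell-1}\to\{0,1\}^\ell$ of size $\poly(s)$ whose range contains every string accepted by $T$. Suppose $T$ accepts all the blocks $w_1,\ldots,w_B$, and choose $z_i$ with $D(z_i)=w_i$. Given a self-delimiting encoding of $(D,w')$ followed by $z_1\cdots z_B$, a fixed machine prints $w$ in time $|w|\cdot\poly(s)$. Each block has become one bit shorter, and $B\ge\lfloor|w|/s\rfloor$. So $U$ prints $w$ in time $|w|^2\cdot\poly(s)$ from a program of length at most
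\[
|w|-\lfloor |w|/s\rfloor+\poly(s).
\]
These polynomials do not depend on $a$. For large enough $a$, the time is at most $|w|^3$ and the length is less than $|w|$, contradicting incompressibility.
\end{proof}

\subsection{Counting With an Incompressible String}

\begin{lemma}\label{count}
Assume $\EXP\subset\P/\poly$. There are a constant $b$ and a nondeterministic polynomial-time algorithm {\sc Count} with the following property. If $E$ is a circuit of size $v\ge10$, and $w$ is incompressible with $|w|\ge v^b$, then $\text{\sc Count}(E,w)$ outputs $\#E$ on some path, and every path either outputs $\#E$ or rejects.
\end{lemma}

\begin{proof}
We run the sum-check protocol over the integers. Give each input and gate of $E$ a variable, and put
\[
g(x_1,\ldots,x_v)=x_{\rm out}\prod_{\text{gates }j}\bigl(1-(x_j-1+x_{j'}x_{j''})^2\bigr),
\]
where $j'$ and $j''$ feed gate $j$. This polynomial has degree at most $4v$. On $\{0,1\}^v$ it is the indicator of the accepting computations of $E$. Read a string $r$ of $v^2$ bits as integers $r_1,\ldots,r_v\in[0,2^v)$, and define
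\[
\sigma_i=\sum_{x\in\{0,1\}^{v-i}}g(r_1,\ldots,r_i,x),\qquad
g_i(X)=\sum_{x\in\{0,1\}^{v-i}}g(r_1,\ldots,r_{i-1},X,x).
\]
Then $\sigma_0=\#E$ and $\sigma_v=g(r)$. For $1\le i\le v$ we have $g_i(0)+g_i(1)=\sigma_{i-1}$ and $g_i(r_i)=\sigma_i$.

A \emph{prover} is a circuit that maps $(i,r_1,\ldots,r_{i-1})$, padded to a fixed length, to the coefficients of an integer polynomial $q_i$ of degree at most $4v$. The coefficients of $g_i$ have $O(v^2)$ bits and can be computed from $(E,i,r_1,\ldots,r_{i-1})$ in exponential time. By Proposition~\ref{expckt} there is an \emph{honest} prover, one that always outputs $q_i=g_i$, of size at most $v^e$ for a constant $e$.

\begin{framed}
\noindent$\text{\sc Count}(E,w)$: Guess an integer $t_0\in[0,2^v]$ and a prover of size at most $v^e$. Output $t_0$ if every $v^2$-bit block of $w$ passes the following test $T$, and otherwise \emph{reject}.

\smallskip
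\noindent$T(r)$: For $i=1,\ldots,v$, check that $q_i(0)+q_i(1)=t_{i-1}$, and set $t_i=q_i(r_i)$. Finally, check that $t_v=g(r)$.
\end{framed}

With $t_0=\#E$ and the honest prover, every $r$ passes, so some path outputs $\#E$.

Now fix any $t_0\ne\#E$ and any prover of size at most $v^e$. If $r$ passes, then $t_0\ne\sigma_0$ and $t_v=\sigma_v$, so some $i$ has $t_{i-1}\ne\sigma_{i-1}$ and $t_i=\sigma_i$. The first condition gives $q_i\ne g_i$, and the second says that $r_i$ is a root of $q_i-g_i$. The polynomial $q_i-g_i$ is determined by $r_1,\ldots,r_{i-1}$, and if it is nonzero it has at most $4v$ roots. By a union bound over $i$, a random $r$ passes with probability at most $4v^2/2^v\le1/2$. Since $T$ has a circuit of size $\poly(v)$, Lemma~\ref{hit} shows that some block of $w$ fails, provided $b$ is large enough.
\end{proof}

\subsection{Small Circuits for Witnesses}

\begin{theorem}[Easy witness lemma~\cite{IKW02}]\label{easy}
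Assume $\NEXP\subset\P/\poly$. For every polynomial-time predicate $V(\alpha,y)$ and constant $\kappa$, there is a $k$ such that the following holds for all large $n$ and all $\alpha$ with $|\alpha|\le\kappa n$. If $V(\alpha,\cdot)$ accepts some $2^n$-bit string, then it accepts a $2^n$-bit string $y$ such that $f_y$ has a circuit of size at most $n^k$.
\end{theorem}

\begin{proof}
Fix a standard encoding under which every string describes an $n$-input circuit, and descriptions can be padded to any greater length. Let $m<2^n$. For a string $u$ of at most $m+1$ bits, let $E_u$ be a circuit that reads an $m$-bit description and accepts if the described circuit has a truth table beginning with $u$. We can construct $E_u$ in time $\poly(m+n)$.

Define a string $h$ of $m+1$ bits by minority vote. Starting from the empty string, extend the current prefix $u$ by $0$ if $\#E_{u0}\le\#E_{u1}$, and by $1$ otherwise. The count starts at $2^m$ and is at least halved by each of the $m+1$ steps, so $\#E_h=0$. In other words,
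\begin{equation}\label{diag}
\text{no $n$-input circuit with an $m$-bit description has a truth table beginning with $h$.}
\end{equation}
Note that $h$ depends only on $n$ and $m$. Consider the following nondeterministic machine, where $n=|x|$ and the integers $\mu\le2^n$ and $m<2^n$ are written in binary.

\begin{framed}
\noindent$M(\alpha,\mu,m,x)$:
\begin{compactenum}
\item Guess $w\in\{0,1\}^\mu$. \emph{Reject} unless $w$ is an archive of a $2^n$-bit string accepted by $V(\alpha,\cdot)$.
\item Build $h$, obtaining each count from $\text{\sc Count}(E_u,w)$. \emph{Reject} if any call rejects.
\item Pad the result with zeroes to $2^n$ bits, and \emph{accept} if and only if the bit indexed by $x$ is $1$.
\end{compactenum}
\end{framed}

On every input, $M$ runs in time $\poly(2^n+|\alpha|)$. Its language is therefore in $\NEXP$ and has polynomial-size circuits. When $|\alpha|\le\kappa n$, the whole input has $O(n)$ bits. So there is a constant $c$ such that, for all large $n$ and \emph{all} such $\alpha,\mu,m$, the function
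\[
F_{\alpha,\mu,m}(x)=[\,M\text{ accepts }(\alpha,\mu,m,x)\,]
\]
has a circuit with an $n^c$-bit description. Now set $m=n^c$. For large $n$ we have $m<2^n$, and every $E_u$ has size between $10$ and $n^{c'}$, for a constant $c'$.

Suppose $V(\alpha,\cdot)$ accepts some $2^n$-bit string. Let $\mu$ be the least length of an archive of any such string. Every string is an archive of itself, so $\mu\le2^n$. For this $\mu$, some guess $w$ passes Step~1. Moreover, \emph{every $w$ that passes Step~1 is incompressible}, because a string that unpacked to $w$ would be a shorter archive of an accepted string.

If $\mu\ge n^{bc'}$, then Lemma~\ref{count} applies to every call in Step~2. Some path then reaches Step~3, and every path that does so holds the correct string $h$. Thus the truth table of $F_{\alpha,\mu,m}$ begins with $h$, contradicting~\eqref{diag}. We conclude that $\mu<n^{bc'}$. By Lemma~\ref{short}, some accepted $y$ has a circuit of size $\poly(n^{bc'}+n)$ for $f_y$.
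\end{proof}

\subsection{The Equivalences}\label{final}

\begin{proofof}{Theorem~\ref{equiv} and Theorem~\ref{equiv2}}
\emph{From a useful test to a lower bound.} Assume $\NEXP\subset\cC$, so that $\NEXP\subset\P/\poly$. We show that no test of either kind is useful.

Given a property with logarithmic advice, let $V(\alpha,y)$ be its decision procedure run with advice $\alpha$. Given an algorithm $A$, let $V(\alpha,y)$ read $\alpha$ as an integer $N$ with $|y|/2<N\le|y|$, and accept if and only if $y=y'0^{|y|-N}$ for some $y'$ accepted by $A$. In both cases $|\alpha|=O(n)$ when $|y|=2^n$. Theorem~\ref{easy} now gives a $k$ with the following property: at every large length at which the test accepts anything, it accepts a string whose function, of $n$ variables, has a circuit of size at most $n^k$.

Circuit evaluation is in $\P\subset\cC$. Hard-wire the description of this size-$n^k$ circuit into a $\cC$-circuit for circuit evaluation. By Proposition~\ref{restrict}, the function has a $k'$-small $\cC$-circuit, for a constant $k'$. So the test is not useful against $\cC$.

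\smallskip
\emph{From a lower bound to a useful test.} Assume $\NEXP\not\subset\cC$. By padding and Proposition~\ref{restrict}, there is a language $L\notin\cC$ with a verifier that, on $n$-bit inputs, takes $2^n$-bit witnesses and runs in time $2^{O(n)}$. Let $\nu_n$ be the number of $n$-bit strings in $L$.

\begin{framed}
\noindent$\text{\sc Census}(\nu,y)$: \emph{Reject} unless $|y|=2^{3n}$ for some $n\ge1$. Read from the start of $y$ a list of bits $(\beta_x)_{x\in\{0,1\}^n}$, and then a list of $2^n$-bit strings $(z_x)_{x\in\{0,1\}^n}$. Ignore the rest. \emph{Accept} if and only if exactly $\nu$ of the bits $\beta_x$ are $1$, and $z_x$ is a witness for $x$ whenever $\beta_x=1$.
\end{framed}

This takes polynomial time. With $\nu=\nu_n$, it accepts some string of length $2^{3n}$, and every such string that it accepts begins with the truth table of $L_n$.

For Theorem~\ref{equiv}, take the property decided by {\sc Census} with the $(n+1)$-bit advice $\nu_n$ at length $2^{3n}$. For Theorem~\ref{equiv2}, take the algorithm that writes its input length as $2^j+\nu$ with $0\le\nu<2^j$, and runs $\text{\sc Census}(\nu,\cdot)$ on the first $2^j$ input bits. Consider this algorithm at the lengths $2^{3n}+\nu_n$.

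At the stated lengths, each test accepts something. For every accepted $y$, the function $f_y$ has at most $3n+1$ variables, and setting all but the last $n$ of them to zero gives $L_n$. Fix $k$, and let $k'$ be given by Proposition~\ref{restrict} with $c=2$. Since $L\notin\cC$, there are infinitely many $n$ for which $L_n$ has no $k'$-small $\cC$-circuit. For all large such $n$, no accepted $y$ has a $k$-small $\cC$-circuit for $f_y$. Both tests are therefore useful against $\cC$.
\end{proofof}

\section{Conclusion}

A general hardness-to-randomness theorem is more than Williams's equivalence needs. In this setting we may assume that exponential time has small circuits, we may guess, and we may use a linear number of advice bits. With those resources, a shortest archive of a hard witness is already random enough. We close with two questions.

\smallskip
$\bullet$ \emph{Does the argument scale down?} Murray and Williams~\cite{MW18} proved easy witness lemmas for $\NP$ and for nondeterministic quasi-polynomial time, using a pseudorandom generator. Our Lemmas~\ref{short}--\ref{count} assume small circuits for $\EXP$, which their hypotheses do not provide. Can compression replace the generator there too?

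\smallskip
$\bullet$ \emph{Can compression replace the generator without the advice $\mu$?} This number is what certifies incompressibility. Removing it would make the method available for lower bounds in which even a little advice is too costly.

\end{document}
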